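\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Heat kernel and anchored isoperimetry]{Decay of the heat kernel on graphs under an anchored isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat equation on infinite graphs where the $d$-dimensional isoperimetric inequality is known only for the connected sets containing a given vertex. We prove that, if the degrees are bounded, the return probability is $O(t^{-d/2})$ for every $d\ge1$. This answers a question recorded by Pete in 2008. For $d>2$ the supremum of the heat kernel obeys a slower law, with exponent $(d-1)/2+1/d$, which is optimal in all integer dimensions. If the degrees are unbounded a threshold appears: the rate $t^{-d/2}$ is guaranteed if and only if $d<4$, and we find the optimal rates for $d\ge4$.
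\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper deals with the large time behavior of the solution to
\begin{alignat}{2}
\label{eq:pde}
u_t-\Delta u&=0\,,&\qquad&x\in X\,,\ t>0\,,\\
\label{eq:init}
u(x,0)&=u_0(x):=\mu(o)^{-1}\chi_{\{o\}}(x)\,,&\qquad&x\in X\,.
\end{alignat}
Here $X$ is the vertex set of an infinite, connected, locally finite graph without loops, and $o\in X$ is fixed. Each edge $\{x,y\}$ carries a conductance $c_{xy}=c_{yx}\ge1$, we let $c_{xy}=0$ if $x$ and $y$ are not adjacent, and
\[
\mu(x)=\sum_y c_{xy}\,,\qquad
\Delta f(x)=\frac1{\mu(x)}\sum_y c_{xy}\big(f(y)-f(x)\big)\,.
\]
The solution is $u(t)=P_tu_0$, where $P_t=e^{t\Delta}$. It is the density with respect to $\mu$ of the continuous time random walk started at $o$. Unit conductances give the simple random walk. The volume and the boundary measure of $S\subset X$ are
\[
\abs S=\sum_{x\in S}\mu(x)\,,\qquad
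\abs{\partial S}=\sum_{x\in S,\,y\notin S}c_{xy}\,.
\]

By a theorem of Varopoulos \cite{Var}, if $\abs{\partial S}\ge\kappa\abs S^{1-1/d}$ for all finite sets, then $u=O(t^{-d/2})$ uniformly on $X$. The isoperimetric inequality is called \emph{anchored} when it is required only of the connected sets containing $o$. Does the anchored inequality, on a graph of bounded degree, still imply $u(o,t)=O(t^{-d/2})$? The question is recorded by Pete \cite{Pete}, and to our knowledge it has remained open. We show that the answer is affirmative for all $d\ge1$.

Our scheme is taken from Andreucci and Tedeev \cite{AT}, who treat doubly nonlinear equations with a density on manifolds. They convert isoperimetry into a Faber--Krahn inequality whose coefficient is evaluated at a suitable distance from a base point. A De Giorgi iteration based on it then bounds the supremum of a solution in terms of its mass. Their inequality comes from symmetrization, which needs isoperimetry for all sets, whereas here a set far from $o$ may have a large volume and a single boundary edge.

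We recover the scheme by changing the distance: two vertices are regarded as close if they lie in a connected set with small boundary. Every connected set which crosses an annulus of this metric satisfies an isoperimetric inequality, with a coefficient given by the ratio between the width of the annulus and its distance from $o$. This yields the Faber--Krahn type estimate of Lemma~\ref{l:fk} and, by iteration, a local bound of the Green function in terms of its mass. That bound limits both the size and the number of the regions where the walk can be trapped.

Let us recall the earlier work. Anchored inequalities go back to Thomassen \cite{Tho}, who proved that they imply transience if $d>2$. Their interest lies in the fact that they can survive random perturbations, such as percolation, which destroy the usual ones; see \cite{BLS,CP,Pete,Hut}. Lyons, Morris and Schramm \cite{LMS} derived from them bounds for the effective resistance (see also \cite{BK}), and Delmotte and Rau \cite{DR} bounds for exit and occupation times. These results exploit the connectedness of the level sets of the Green function, a property which is not available for the heat kernel. Our Lemma~\ref{l:level} is a version of their argument.

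For anchored expansion, which is formally the case $d=\infty$, Vir\'ag \cite{Vir} obtained the optimal bound $\exp(-ct^{1/3})$ on graphs of bounded geometry. This is slower than the exponential decay valid under the usual expansion, so that anchoring does change the rate in that case. From \cite{Vir} we borrow the device of linking several traps and applying the anchored inequality to their union. In finite dimension the rate $t^{-d/2}$ was proved for percolation clusters in $\Z^d$ in \cite{MR,Bar,Pete}, by means of isoperimetry for all sufficiently large connected subsets of a box. The anchored Nash inequalities of Mourrat and Otto \cite{MO} concern degenerate conductances on $\Z^d$, and rest on integrability conditions. We use no ambient lattice and no upper bound on the volume growth.

\subsection{Assumptions.}
Throughout the paper we assume that for given real numbers $d\ge1$, $\kappa>0$
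\begin{equation}\label{eq:iso}
\abs{\partial S}\ge\kappa\abs S^{1-\frac1d}\,,\qquad
\text{for all finite connected $S\subset X$ with $o\in S$.}
\end{equation}
Where explicitly stated, we also require the bound on the degrees
\begin{equation}\label{eq:deg}
\mu(x)\le\Lambda\,,\qquad x\in X\,.
\end{equation}

\begin{remark}
Since $X$ is infinite and connected,
\begin{equation}\label{eq:one}
\abs{\partial S}\ge1\,,\qquad\text{for all finite $S\ne\emptyset$.}
\end{equation}
Hence it makes no difference, except for the value of $\kappa$, to ask for \eqref{eq:iso} only when $\abs S$ is large, as is often done. Likewise, a change of $o$ only affects $\kappa$.
\end{remark}

The norm of $L^q(X,\mu)$ is written $\norm{\cdot}{q}$. The symbols $\gamma$, $\gamma_0$, $\gamma_1$ stand for positive constants determined by $d$, $\kappa$, and by $\Lambda$, $q$ when these are involved. The value of $\gamma$ may change at each occurrence.

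\subsection{Main results.}
Our first theorem answers the question above. Let $p_n$ be the probability that the discrete time walk, with transitions $c_{xy}/\mu(x)$, is back at $o$ after $n$ steps.

\begin{theorem}\label{t:diag}
Assume \eqref{eq:iso}, \eqref{eq:deg}. Then
\begin{equation}\label{eq:diag}
u(o,t)\le\gamma t^{-\frac d2}\,,\quad t>0\,;\qquad
p_n\le\gamma n^{-\frac d2}\,,\quad n\ge1\,.
\end{equation}
\end{theorem}

Away from $o$ the decay can be slower. Define
\begin{equation}\label{eq:beta}
\beta_\infty=\frac{d-1}2+\frac1d\,,\qquad
\beta_q=\min\Big\{\frac d2\Big(1-\frac1q\Big),\ \beta_\infty-\frac1{2q}\Big\}\,.
\end{equation}
For $d>2$ we have $\beta_\infty<d/2$, and $\beta_q$ equals the Euclidean exponent exactly when $q\le q_*:=d(d-1)/(d-2)$. Note that $q_*>2$.

\begin{theorem}\label{t:sup}
Assume \eqref{eq:iso}, \eqref{eq:deg}, and $d>2$. Then
\begin{equation}\label{eq:sup}
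\norm{u(t)}{\infty}\le\gamma t^{-\beta_\infty}\,,\qquad t>0\,.
\end{equation}
If $d\ge4$ we also have, for all $1<q<\infty$,
\begin{equation}\label{eq:lq}
\norm{u(t)}{q}\le\gamma t^{-\beta_q}\,,\qquad t>0\,.
\end{equation}
\end{theorem}

The proofs go through the Green function $G(x)=\int_0^\infty u(x,t)\di t$ and the distance mentioned above, that is
\begin{equation}\label{eq:rho}
\rho(x,y)=\inf\{\abs{\partial S}\mid S\text{ finite and connected},\ x,y\in S\}\,,\qquad x\ne y\,,
\end{equation}
with $\rho(x,x)=0$. We abbreviate $\rho(x)=\rho(o,x)$.

\begin{theorem}\label{t:green}
Assume \eqref{eq:iso}, \eqref{eq:deg}, and $d>2$. Then
\begin{equation}\label{eq:green}
G(x)\le\gamma\rho(x)^{2-d}\,,\qquad x\ne o\,.
\end{equation}
\end{theorem}

Finally we drop the bound on the degrees.

\begin{theorem}\label{t:unb}
Assume only \eqref{eq:iso}. Then for $t\ge2$
\begin{equation}\label{eq:unb}
u(o,t)\le\gamma
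\begin{cases}
t^{-\frac d2}\,,&1\le d<4\,,\\
t^{-2}\ln t\,,&d=4\,,\\
t^{-\frac52+\frac2d}\,,&d>4\,.
\end{cases}
\end{equation}
\end{theorem}

\subsection{Examples.}\label{s:exam}
By a \emph{pipe} of length $\ell$ at a vertex $b$ we mean a path issuing from $b$, made of $\ell$ new vertices and of $\ell$ edges of equal conductance. This conductance is $1$ unless otherwise specified. The following graphs satisfy \eqref{eq:iso}.

i) Let $d\ge3$ be an integer. Take $\Z^d$ with $o=0$, and attach at each point $(2^j,0,\dots,0)$, $j\ge1$, a pipe of length $\lceil2^{jd/(d-1)}\rceil$. Then \eqref{eq:deg} holds, and
\begin{equation}\label{eq:ex1}
\limsup_{t\to\infty}t^{\beta_q}\norm{u(t)}{q}>0\,,\qquad q_*\le q\le\infty\,.
\end{equation}
For $q\le q_*$ the rate $t^{-\beta_q}$ is that of $\Z^d$ itself. Thus Theorem~\ref{t:sup} is optimal for integer $d$. In particular the uniform bound of \cite{Var} does not extend to the anchored setting.

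ii) Let $d>4$ be real. Take the half line $\{1,2,\dots\}$ with $o=1$ and $c_{k,k+1}=k^{d-1}$, and attach at each $k=2^j$, $j\ge1$, a pipe of length $\lceil k^d\rceil$. Then
\begin{equation}\label{eq:ex2}
\limsup_{t\to\infty}t^{\frac52-\frac2d}u(o,t)>0\,.
\end{equation}

iii) Let $d=4$ and $\ell_j=2^{2^j}$, $j\ge1$. Take the half line with $c_{k,k+1}=k^3$, and attach at each integer $k\in(\ell_j^{1/3},\ell_j^{1/2}]$ a pipe of length $\ell_j$ and conductance $k^3/\ell_j$. Then
\begin{equation}\label{eq:ex3}
\limsup_{t\to\infty}\frac{t^2}{\ln t}\,u(o,t)>0\,.
\end{equation}

By ii) and iii), the rates in \eqref{eq:unb} for $d\ge4$ are optimal, and for no such $d$ can \eqref{eq:deg} be removed from Theorem~\ref{t:diag}.

\subsection{Plan of the paper.}
Section~\ref{s:aux} collects the preliminary inequalities. The De Giorgi iteration, and Theorem~\ref{t:green}, are in Section~\ref{s:green}. Theorem~\ref{t:diag} is proved in Section~\ref{s:high} for $d\ge4$, and is completed in Section~\ref{s:low} along with Theorem~\ref{t:unb}. Section~\ref{s:sup} concludes the proof of Theorem~\ref{t:sup}, and Section~\ref{s:opt} verifies the claims made about the examples.

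\section{Auxiliary results}\label{s:aux}

The semigroup $P_t$ is symmetric and Markovian. Thus $u(t)>0$ for $t>0$, $\norm{u(t)}1=1$, the norms $\norm{u(t)}q\le1$ are nonincreasing in $t$, and
\begin{equation}\label{eq:semi}
u(o,t+\tau)=\sum_xu(x,t)u(x,\tau)\mu(x)\,,\qquad u(o,2t)=\norm{u(t)}2^2\,.
\end{equation}
We set $\En(f)=\sum_{\{x,y\}}c_{xy}(f(x)-f(y))^2$, each edge being counted once. For $f\ge0$ we have the coarea formula
\begin{equation}\label{eq:coarea}
\int_0^\infty\abs{\partial\{f>s\}}\di s=\sum_{\{x,y\}}c_{xy}\abs{f(x)-f(y)}\,.
\end{equation}
Applied to $f^q$, together with the Cauchy--Schwarz inequality, it gives
\begin{equation}\label{eq:coareaq}
\int_0^\infty qs^{q-1}\abs{\partial\{f>s\}}\di s\le\sqrt2\,\En(f^{\frac q2})^{\frac12}\norm fq^{\frac q2}\,.
\end{equation}
Note also that $\abs{\partial(S\cup T)}\le\abs{\partial S}+\abs{\partial T}$, and that $\abs{\partial A}$ is the sum of $\abs{\partial S}$ over the connected components $S$ of $A$.

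For $\lambda>0$ let $G_\lambda=\int_0^\infty e^{-\lambda t}u(t)\di t$, so that $\lambda G_\lambda-\Delta G_\lambda=u_0$ and $\norm{G_\lambda}1=1/\lambda$.

\begin{lemma}\label{l:level}
For $s>0$ the set $\Omega(s)=\{G_\lambda>s\}$ is finite; if it is not empty, it is connected and contains $o$. The numbers
\[
s_j=\inf\{s>0\mid\abs{\Omega(s)}\le2^j\}\,,\qquad j\ge-1\,,
\]
satisfy $s_{-1}=\max G_\lambda$, $\abs{\Omega(s_j)}\le2^j$, and
\begin{equation}\label{eq:sj}
0<s_j\le\lambda^{-1}2^{-j}\,,\qquad 0\le s_j-s_{j+1}\le\gamma2^{j(\frac2d-1)}\,.
\end{equation}
\end{lemma}

\begin{proof}
Chebyshev's inequality gives $\abs{\Omega(s)}\le(\lambda s)^{-1}$. Since $\mu\ge1$, it follows that $\Omega(s)$ is finite, that $s_j\le\lambda^{-1}2^{-j}$, and that $s_{-1}=\max G_\lambda$. Moreover $s_j>0$ because $G_\lambda>0$ on the infinite set $X$, and $\abs{\Omega(s_j)}\le2^j$ because $\Omega(s_j)=\bigcup_{s>s_j}\Omega(s)$.

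At a vertex where $G_\lambda$ attains its maximum over a component of $\Omega(s)$ we have $\lambda G_\lambda-\Delta G_\lambda>0$. This vertex must therefore be $o$.

Summing the equation over $\Omega(s)$ we find
\[
\sum_{G_\lambda(y)\le s<G_\lambda(x)}c_{xy}\big(G_\lambda(x)-G_\lambda(y)\big)\le1\,,
\]
and then, by the Cauchy--Schwarz inequality,
\[
\abs{\partial\Omega(s)}^2\le\sum_{G_\lambda(y)\le s<G_\lambda(x)}\frac{c_{xy}}{G_\lambda(x)-G_\lambda(y)}\,.
\]
Integrate over $s\in(s_{j+1},s_j)$. On the right each edge contributes at most $c_{xy}$, and does so only if $x\in\Omega(s_{j+1})$. On the left we use \eqref{eq:iso} and $\abs{\Omega(s)}>2^j$. We get
\[
\kappa^22^{j(2-\frac2d)}(s_j-s_{j+1})\le\abs{\Omega(s_{j+1})}\le2^{j+1}\,.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:level}
Let $d>2$. Then $G\le\gamma$, $-\Delta G=u_0$, and for $s>0$
\begin{equation}\label{eq:weak}
\abs{\{G>s\}}\le\gamma s^{-\frac d{d-2}}\,,\qquad
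\sum_{G(x)>s}G(x)\mu(x)\le\gamma s^{-\frac2{d-2}}\,.
\end{equation}
If $\{G>s\}$ is not empty, it is connected and contains $o$. Under \eqref{eq:deg} we have $G(y)\le\Lambda G(x)$ for adjacent $x$, $y$.
\end{corollary}

\begin{proof}
Summation of \eqref{eq:sj} gives $s_j\le\gamma2^{-j(d-2)/d}$, and in particular $G_\lambda\le\gamma$. If $2^j<\abs{\Omega(s)}\le2^{j+1}$ then $s<s_j$, whence $\abs{\Omega(s)}\le\gamma s^{-d/(d-2)}$. As $\lambda\downarrow0$, $G_\lambda$ increases to $G$ and $\Omega(s)$ increases to $\{G>s\}$. This proves the equation, the connectedness and the first bound in \eqref{eq:weak}; the second one follows by integration in $s$. Finally $-\Delta G(x)\ge0$ implies $c_{xy}G(y)\le\mu(x)G(x)$.
\end{proof}

The union of two intersecting connected sets is connected, so that $\rho$ is a metric. We denote its balls by $B_a(z)=\{x\mid\rho(z,x)<a\}$. Under \eqref{eq:deg}, the choice $S=\{x,y\}$ shows that
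\begin{equation}\label{eq:adj}
\rho(x,y)\le2\Lambda\,,\qquad\text{for adjacent $x$, $y$.}
\end{equation}

\begin{lemma}\label{l:chain}
Let $S_1,\dots,S_k$ be disjoint finite connected sets, and $x_i\in S_i$. Then
\begin{equation}\label{eq:chain}
\kappa\Big(\sum_{i=1}^k\abs{S_i}\Big)^{1-\frac1d}
\le\rho(x_1)+\sum_{i=2}^k\rho(x_{i-1},x_i)+\sum_{i=1}^k\abs{\partial S_i}\,.
\end{equation}
\end{lemma}

\begin{proof}
Set $x_0=o$. Whenever $x_{i-1}\ne x_i$, choose a finite connected set $T_i$ containing both points. The union of all the $S_i$ and $T_i$ is connected and contains $o$. Apply \eqref{eq:iso} to it, and take the infimum over the $T_i$.
\end{proof}

The next estimate plays the role which the weighted Faber--Krahn inequality has in \cite{AT}.

\begin{lemma}[Anchored Faber--Krahn type inequality]\label{l:fk}
Assume \eqref{eq:deg}. Let $f\ge0$ have finite support, and let $k>0$, $0<\delta\le R$, $E\subset\{f>k\}$. Suppose that every $x\in E$ satisfies $\rho(x)\le R$ and is joined, by a path in $\{f>k\}$, to a vertex $y$ with $\rho(x,y)\ge\delta-2\Lambda$. Then
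\begin{equation}\label{eq:fk}
k\abs E^{1-\frac1d}\le\gamma\,\frac R\delta\,\abs{\{f>0\}}^{\frac12}\En(f)^{\frac12}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<s<k$, and let $S$ be a component of $\{f>s\}$ containing some $x\in E$. It contains the corresponding $y$ as well. By \eqref{eq:rho} and \eqref{eq:one},
\[
\abs{\partial S}\ge\max\{1,\delta-2\Lambda\}\ge\frac\delta{1+2\Lambda}\,.
\]
Lemma~\ref{l:chain}, for the single set $S$, now gives
\[
\kappa\abs S^{1-\frac1d}\le R+\abs{\partial S}\le\gamma\frac R\delta\abs{\partial S}\,.
\]
Such components cover $E$, and $v\mapsto v^{1-1/d}$ is subadditive. Therefore $\abs E^{1-1/d}\le\gamma R\delta^{-1}\abs{\partial\{f>s\}}$. We integrate over $s\in(0,k)$ and use \eqref{eq:coarea}. The claim follows from the Cauchy--Schwarz inequality, since the edges meeting $\{f>0\}$ have total conductance at most $\abs{\{f>0\}}$.
\end{proof}

Time integrals of $u$ are bounded by $G$. For this reason it is enough to know a Nash type inequality for functions lying below $G$.

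\begin{lemma}\label{l:decay}
Let $d>2$, $1<q<\infty$, $\beta>0$. Suppose that for all $\ell\ge1$ and all $U\in L^1(X,\mu)$ with $0\le U\le G$
\begin{equation}\label{eq:nash}
\norm Uq^q\le\gamma\ell^2\En(U^{\frac q2})+\gamma\big(1+\ell^{-2}\norm U1\big)\ell^{2q(1-\beta)}\,.
\end{equation}
Then $\norm{u(t)}q\le\gamma t^{-\beta}$ for $t>0$, with $\gamma$ depending also on $\beta$.
\end{lemma}

\begin{proof}
By Stein's theorem \cite[Chapter III]{Ste}, symmetric Markov semigroups are bounded analytic in $L^q$, that is
\begin{equation}\label{eq:stein}
\norm{\Delta P_tf}q\le C(q)\,t^{-1}\norm fq\,,\qquad t>0\,.
\end{equation}
Write $\Phi(t)=\norm{u(t)}q$. For $0<\eps<1$ to be chosen and $t\ge\eps^{-2q}$ let
\[
U=\int_{2t}^{(2+\eps)t}u(\tau)\di\tau\,,\qquad\ell^2=\eps^{2q}t\,.
\]
Then $0\le U\le G$, $\norm U1=\eps t$, $\norm Uq\le t\Phi(t)$, and $\norm{\Delta U}q\le2\Phi(t)$ by \eqref{eq:pde}. The elementary inequality
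\[
(a^{\frac q2}-b^{\frac q2})^2\le\frac{q^2}{4(q-1)}(a-b)(a^{q-1}-b^{q-1})\,,\qquad a,b\ge0\,,
\]
and a summation by parts give
\[
\En(U^{\frac q2})\le\gamma\norm{\Delta U}q\norm Uq^{q-1}\le\gamma t^{q-1}\Phi(t)^q\,.
\]
Hence \eqref{eq:nash} yields $\norm Uq\le\gamma\eps^2t\Phi(t)+\gamma(\eps)t^{1-\beta}$. On the other hand, by \eqref{eq:stein} we have $\norm{u_t(\tau)}q\le\gamma\Phi(t)/t$ for $\tau\ge2t$, so that $\norm{u(2t)-(\eps t)^{-1}U}q\le\gamma\eps\Phi(t)$. Therefore
\[
\Phi(2t)\le\gamma\eps\Phi(t)+\gamma(\eps)t^{-\beta}\,.
\]
Fix $\eps$ so that $\gamma\eps\le2^{-\beta-1}$. The function $\Psi(t)=t^\beta\Phi(t)$ is bounded on $(0,2\eps^{-2q}]$, and satisfies $\Psi(2t)\le\Psi(t)/2+\gamma$ for $t\ge\eps^{-2q}$. Thus it is bounded on $(0,\infty)$.
\end{proof}

\section{Proof of the estimate of the Green function}\label{s:green}

In this section and in the next one we assume \eqref{eq:deg} and $d>2$.

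\begin{lemma}\label{l:dg}
There exists $\gamma_0>0$ with the following property. Let $z\ne o$, $0<a'<a\le\rho(z)$, and $G\le H$ in $B_a(z)$. If
\begin{equation}\label{eq:small}
\abs{\{G>H/4\}\cap B_a(z)}\le\gamma_0\frac{(a-a')^{2d}}{\rho(z)^d}\,,
\end{equation}
then $G\le H/2$ in $B_{a'}(z)$.
\end{lemma}

\begin{proof}
For $n\ge0$ define
\begin{gather*}
a_n=a'+2^{-n}(a-a')\,,\qquad\delta_n=\frac{a_n-a_{n+1}}2\,,\qquad k_n=\frac H2(1-2^{-n-1})\,,\\
\zeta_n=\min\big\{1,\delta_n^{-1}(a_n-\rho(z,\cdot))_+\big\}\,,\qquad w_n=(G-k_n)_+\,,\qquad f_n=\zeta_nw_n\,.
\end{gather*}
The set $E_n=\{f_n>0\}=\{G>k_n\}\cap B_{a_n}(z)$ is finite and does not contain $o$. Thus $\Delta w_n\ge0$ on $E_n$, and the first term on the right hand side of the identity
\[
\En(f_n)=-\sum_x\zeta_n^2w_n\Delta w_n\,\mu
+\sum_{\{x,y\}}c_{xy}w_n(x)w_n(y)\big(\zeta_n(x)-\zeta_n(y)\big)^2
\]
is nonpositive. An edge contributing to the second term has an endpoint in $E_n$. For such an edge $w_n(x)w_n(y)\le\Lambda H^2$ by Corollary~\ref{c:level}, and $\abs{\zeta_n(x)-\zeta_n(y)}\le2\Lambda/\delta_n$ by \eqref{eq:adj}. We obtain the energy estimate
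\begin{equation}\label{eq:cacc}
\En(f_n)\le\gamma H^2\delta_n^{-2}\abs{E_n}\,.
\end{equation}

Let $x\in E_{n+1}$. Then $\rho(x)\le2\rho(z)$ and $\rho(z,x)<a_n-2\delta_n$. By Corollary~\ref{c:level} there is a path from $x$ to $o$ in $\{G>k_{n+1}\}$. Stop it at the last vertex $y$ before it first leaves $B_{a_n-\delta_n}(z)$. Along the stopped path $\zeta_n=1$, so that $f_n>k_{n+1}-k_n$; moreover $\rho(x,y)\ge\delta_n-2\Lambda$ by \eqref{eq:adj}.

We may therefore apply Lemma~\ref{l:fk} to $f_n$, with $E=E_{n+1}$, $k=k_{n+1}-k_n=2^{-n-3}H$, $\delta=\delta_n$ and $R=2\rho(z)$. In view of \eqref{eq:cacc} it gives
\[
\abs{E_{n+1}}^{1-\frac1d}\le\gamma8^n\frac{\rho(z)}{(a-a')^2}\abs{E_n}\,.
\]
In terms of $Y_n=\rho(z)^d(a-a')^{-2d}\abs{E_n}$ this reads
\[
Y_{n+1}\le(\gamma8^nY_n)^{1+\frac1{d-1}}\,.
\]
By \cite[Chapter II, Lemma 5.6]{LSU}, $Y_n\to0$ provided $Y_0$ does not exceed a suitable $\gamma_0$, and this is condition \eqref{eq:small}. The set $\{G>H/2\}\cap B_{a'}(z)$ lies in every $E_n$, and so it is empty.
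\end{proof}

\begin{lemma}\label{l:mean}
For $z\ne o$ and $0<a\le\rho(z)$ we have
\begin{equation}\label{eq:mean}
G(z)\le\gamma\frac{\rho(z)^d}{a^{2d}}\sum_{\substack{x\in B_a(z)\\G(x)>G(z)/4}}G(x)\mu(x)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=2^{-1/(2d)}$, $b_j=a(1-\sigma^{j+1})$, and let $H_j$ be the supremum of $G$ over $B_{b_j}(z)$, $j\ge0$. As $G$ is positive and bounded, there is a first $j$ with $H_{j+1}<2H_j$. For this index $H_{j+1}\ge H_j\ge2^jG(z)$. The conclusion of Lemma~\ref{l:dg} fails for the radii $b_j<b_{j+1}$ and for $H=H_{j+1}$. Hence
\[
\abs{\{G>2^{j-2}G(z)\}\cap B_a(z)}>\gamma_0\frac{(b_{j+1}-b_j)^{2d}}{\rho(z)^d}
=\gamma^{-1}2^{-j}\frac{a^{2d}}{\rho(z)^d}\,.
\]
On multiplying by $2^{j-2}G(z)$ we get \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:green}]
Select $a=\rho(z)$ in \eqref{eq:mean}, and bound the sum by \eqref{eq:weak}. The result is $G(z)\le\gamma\rho(z)^{-d}G(z)^{-2/(d-2)}$, which is \eqref{eq:green}.
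\end{proof}

\section{Proof of the on-diagonal estimate in the case $d\ge4$}\label{s:high}

Set $d'=d/(d-1)$ and $D_r=\{G>r^{2-d}\}$ for $r\ge1$. By \eqref{eq:weak} and \eqref{eq:green},
\begin{equation}\label{eq:Dr}
\abs{D_r}\le\gamma r^d\,;\qquad\rho(x)\le\gamma_1r\,,\quad x\in D_r\,.
\end{equation}
Our aim is an isoperimetric inequality for arbitrary subsets of $D_r$. We first bound the cost of linking many points.

\begin{lemma}\label{l:tour}
Let $1\le a\le r$. Any $k\ge1$ points of $D_r$ can be listed as $x_1,\dots,x_k$ so that
\begin{equation}\label{eq:tour}
\sum_{i=2}^k\rho(x_{i-1},x_i)\le\gamma a\Big[k+\Big(\frac ra\Big)^{2d}\Big]\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be maximal among the subsets of $D_r$ which contain $o$ and whose points have mutual $\rho$-distances at least $2a$. The balls $B_a(z)$, $z\in Z$, are disjoint, and $a\le\rho(z)\le\gamma_1r$ for $z\in Z\setminus\{o\}$. We add the inequalities \eqref{eq:mean} for such $z$ and use \eqref{eq:weak}:
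\[
(\#Z-1)r^{2-d}\le\gamma\frac{r^d}{a^{2d}}\sum_{G(x)>r^{2-d}/4}G(x)\mu(x)\le\gamma\frac{r^{d+2}}{a^{2d}}\,.
\]
Thus $\#Z\le\gamma(r/a)^{2d}$.

By maximality we can assign to each $x\in D_r$ a point $z(x)\in Z$ with $\rho(x,z(x))<2a$; necessarily $z(x)=x$ on $Z$. Link $z(x)$ to $z(y)$ whenever $x$, $y\in D_r$ are adjacent. Each link has $\rho$-length at most $4a+2\Lambda\le\gamma a$, and the resulting graph on $Z$ is connected because $D_r$ is. Going around a spanning tree, we visit all of $Z$ in at most $2\#Z$ steps. List the given points in the order in which their images in $Z$ are first visited. By the triangle inequality, the sum in \eqref{eq:tour} is at most $4ak+\gamma a\#Z$.
\end{proof}

\begin{lemma}\label{l:defect}
Let $1\le r\le\ell$ and $A\subset D_r$. Then
\begin{equation}\label{eq:defect}
\abs A\le\gamma\ell\abs{\partial A}+\gamma\ell\Big(\frac{r^{d'}}\ell\Big)^{2d}\,,
\end{equation}
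and the last term can be omitted if $r^{d'}\le\ell$.
\end{lemma}

\begin{proof}
We split $A$ at the volume $M$ for which the isoperimetric term balances the cost of reaching $o$, namely
\[
\frac\kappa2M^{1-\frac1d}=\gamma_1r\,,\qquad\text{so that}\quad M=\gamma r^{d'}\,.
\]
A component of $A$ is called large if its volume is at least $M$, and small otherwise. For a large component $S$, \eqref{eq:chain} and \eqref{eq:Dr} give $\kappa\abs S^{1-1/d}\le2\abs{\partial S}$, whence
\[
\abs S\le\gamma\abs{D_r}^{\frac1d}\abs{\partial S}\le\gamma\ell\abs{\partial S}\,.
\]
For a small component, $\abs S\le M\abs{\partial S}$ by \eqref{eq:one}. This settles the case $r^{d'}\le\ell$.

Let now $r^{d'}>\ell$, and set $a=\ell r^{1-d'}$. Since $d'<2$ we have $1\le a\le r$. By \eqref{eq:one} the number $k$ of small components is at most $\abs{\partial A}$; we may assume $k\ge1$. Pick a point in each of them, and number the points $x_i$ and the components $S_i$ according to Lemma~\ref{l:tour}. Cut the list into $N\ge0$ consecutive blocks, each of total volume in $[M,2M)$, followed by a remainder of volume less than $M$. For a block $S_m,\dots,S_n$, Lemma~\ref{l:chain} gives
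\[
\gamma_1r\le\kappa M^{1-\frac1d}-\rho(x_m)\le\sum_{i=m+1}^n\rho(x_{i-1},x_i)+\sum_{i=m}^n\abs{\partial S_i}\,.
\]
Adding over the blocks and invoking \eqref{eq:tour}, we find
\[
Nr\le\gamma a\big[\abs{\partial A}+(r/a)^{2d}\big]\,.
\]
Now $Ma/r=\gamma\ell$ and $r/a=r^{d'}/\ell$. The total volume of the small components is therefore at most
\[
2NM+M\le\gamma\ell\abs{\partial A}+\gamma\ell\Big(\frac{r^{d'}}\ell\Big)^{2d}+\gamma r^{d'}\,.
\]
The last term is absorbed by the previous one, as $r^{d'}>\ell$.
\end{proof}

\begin{lemma}\label{l:nash}
Let $1<q<\infty$, and assume that
\begin{equation}\label{eq:cases}
\text{either}\quad d\ge4\,,\qquad\text{or}\quad q(d-2)>2dd'\,.
\end{equation}
Then \eqref{eq:nash} holds with $\beta=\beta_q$, and consequently $\norm{u(t)}q\le\gamma t^{-\beta_q}$ for $t>0$.
\end{lemma}

\begin{proof}
Set
\[
\theta_1=1-\frac{q(d-2)}{d'}\,,\qquad\theta_2=d-q(d-2)\,.
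\]
By \eqref{eq:beta} we have $\max\{\theta_1,\theta_2\}=2q(1-\beta_q)$. We split the integral
\[
\norm Uq^q=\int_0^\infty qs^{q-1}\abs{\{U>s\}}\di s
\]
at $s=\ell^{2-d}$. By Chebyshev's inequality the lower part is at most
\[
\gamma\ell^{(2-d)(q-1)}\norm U1=\gamma\ell^{\theta_2-2}\norm U1\,.
\]
For $s>\ell^{2-d}$ let $r=\max\{1,s^{-1/(d-2)}\}\le\ell$. As $U\le G$, the set $\{U>s\}$ lies in $D_r$, and Lemma~\ref{l:defect} applies to it. Recalling \eqref{eq:coareaq} we arrive at
\begin{equation}\label{eq:split}
\norm Uq^q\le\gamma\ell\,\En(U^{\frac q2})^{\frac12}\norm Uq^{\frac q2}+\gamma\ell^{\theta_2-2}\norm U1+\gamma J\,,
\end{equation}
where
\[
J=\int_{\ell^{1/d'}}^\ell\varphi(r)\frac{\di r}r\,,\qquad
\varphi(r)=\ell^{1-2d}\,r^{2dd'-q(d-2)}\,.
\]
At the endpoints
\[
\varphi(\ell^{1/d'})=\ell^{\theta_1}\,,\qquad\varphi(\ell)=\ell^{\theta_2-\eta}\,,\qquad\eta=d-1-\frac{2d}{d-1}\,.
\]
If $q(d-2)>2dd'$, then $\varphi$ is a negative power of $r$, and $J\le\gamma\ell^{\theta_1}$. Otherwise $\varphi$ is nondecreasing and $d\ge4$, so that $\eta\ge1/3$ and
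\[
J\le\ell^{\theta_2-\eta}\ln\ell\le\gamma\ell^{\theta_2}\,.
\]
Since $\norm Uq<\infty$, an application of Young's inequality in \eqref{eq:split} proves \eqref{eq:nash}. The decay follows from Lemma~\ref{l:decay}.
\end{proof}

For $d\ge4$ we have thus proved \eqref{eq:lq}. We may choose $q=2<q_*$, for which $\beta_q=d/4$. By \eqref{eq:semi},
\[
u(o,2t)=\norm{u(t)}2^2\le\gamma t^{-\frac d2}\,,
\]
which is the first estimate in \eqref{eq:diag}.

\section{Proof of the on-diagonal estimates in the remaining cases}\label{s:low}

\begin{proof}[Proof of Theorem~\ref{t:unb}]
Let $\lambda=1/t$. From \eqref{eq:semi} and the monotonicity of $u(o,\cdot)$,
\begin{equation}\label{eq:res}
\norm{G_\lambda}2^2=\int_0^\infty\tau e^{-\lambda\tau}u(o,\tau)\di\tau\ge\frac{t^2}{2e}\,u(o,t)\,.
\end{equation}

Assume $d<4$. With the notation of Lemma~\ref{l:level},
\[
G_\lambda=\int_0^{s_{-1}}\chi_{\Omega(s)}\di s\le\sum_{j\ge-1}(s_j-s_{j+1})\chi_{\Omega(s_{j+1})}\,.
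\]
Hence by \eqref{eq:sj}
\[
\norm{G_\lambda}2\le\gamma\sum_{j\ge-1}\min\big\{2^{j(\frac2d-\frac12)},\,t2^{-\frac j2}\big\}\le\gamma t^{1-\frac d4}\,,
\]
where we split the sum at $2^j=t^{d/2}$. The claim follows from \eqref{eq:res}.

If $d=4$, we combine \eqref{eq:res} with the following consequence of Corollary~\ref{c:level} and of Chebyshev's inequality:
\[
\norm{G_\lambda}2^2\le\gamma\int_0^\gamma s\min\{s^{-2},ts^{-1}\}\di s\le\gamma\ln t\,.
\]

If $d>4$, let $U$ and $\ell$ be as in Lemma~\ref{l:decay}, and $\bar s=\ell^{-(d-2)/d}$. For $s>\bar s$ we have $\abs{\{U>s\}}\le\gamma\ell\abs{\partial\{U>s\}}$, by \eqref{eq:weak} and \eqref{eq:one}. For $s<\bar s$ we use \eqref{eq:weak} alone. Thus by \eqref{eq:coareaq}
\[
\norm U2^2\le\gamma\ell\,\En(U)^{\frac12}\norm U2+\gamma\ell^{\frac4d-1}\,.
\]
This implies \eqref{eq:nash} with $q=2$ and $\beta=5/4-1/d$. We conclude by Lemma~\ref{l:decay} and \eqref{eq:semi}.
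\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:diag}]
For $d<4$ the bound on $u(o,t)$ follows from Theorem~\ref{t:unb} and from $u\le1$. It remains to pass to discrete time. By the spectral theorem the $p_n$ are the moments of a probability measure on $[-1,1]$. Hence $p_{2n}$ is nonincreasing and $p_{2n+1}\le p_{2n}$. Furthermore $\mu(o)u(o,n/2)$ is the expectation of $p_K$, where $K$ is a Poisson variable of mean $n/2$. This variable is even with probability at least $1/2$, and exceeds $2n$ with probability at most $1/4$. Therefore
\[
p_{2n+1}\le p_{2n}\le4\Lambda\,u(o,n/2)\le\gamma n^{-\frac d2}\,.\qedhere
\]
\end{proof}

\section{Proof of the sup estimate}\label{s:sup}

Let $f\ge0$ have finite support. From \eqref{eq:one} and \eqref{eq:coareaq} we get $\norm f\infty^2\le\sqrt2\,\En(f)^{1/2}\norm f2$. As $\norm f2^2\le\norm f1\norm f\infty$, the one-dimensional Nash inequality
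\[
\norm f2^6\le2\norm f1^4\,\En(f)
\]
follows. It implies $\norm{P_tf}\infty\le\gamma t^{-1/2}\norm f1$, see \cite{CKS}, and by interpolation
\[
\norm{P_tf}\infty\le\gamma t^{-\frac1{2q}}\norm fq\,.
\]
Given $d>2$, fix $q\ge q_*$ so large that $q(d-2)>2dd'$. Then $\beta_q=\beta_\infty-1/(2q)$, and Lemma~\ref{l:nash} gives
\[
\norm{u(2t)}\infty\le\gamma t^{-\frac1{2q}}\norm{u(t)}q\le\gamma t^{-\beta_\infty}\,.
\]
Since \eqref{eq:lq} was obtained in Section~\ref{s:high}, Theorem~\ref{t:sup} is proved.

\section{Optimality of the estimates}\label{s:opt}

We first check \eqref{eq:iso} for the graphs of Subsection~\ref{s:exam}. Let $S\ni o$ be finite and connected. In i), the isoperimetric inequality of the lattice gives $\abs{S\cap\Z^d}\le\gamma\abs{\partial S}^{d'}$. If $j$ is the largest index of a pipe met by $S$, then $S$ meets each of the hyperplanes $\{x_1=i\}$, $0\le i\le2^j$, and has a boundary edge in each of them. The pipes thus add a volume at most $\gamma2^{jd'}\le\gamma\abs{\partial S}^{d'}$. In ii) and iii), if $k$ is the last vertex of the half line belonging to $S$, then $\abs{\partial S}\ge k^{d-1}$ and $\abs S\le\gamma k^d$.

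Consider next a pipe of length $\ell$ at $b$. Being harmonic in it, $G$ takes there the constant value $G(b)$. Until the time $T$ when it hits $b$, the walk started at a vertex $x$ of the pipe is a one-dimensional simple random walk, reflected at the free end. On unfolding the reflection, $T$ becomes the exit time from an interval of length $2\ell$. Hence $\mathbb E_xT\le\ell^2$. If $x$ is in the outer half of the pipe, Kolmogorov's inequality also gives $\mathbb P_x(T>\ell^2/8)\ge1/2$. For such $x$ we infer
\begin{equation}\label{eq:pipe}
W(x,t):=\int_t^\infty u(x,\tau)\di\tau=P_tG(x)\ge\frac{G(b)}2\,,\qquad t=\frac{\ell^2}8\,.
\end{equation}
The pipes carry no current, and $G$ vanishes at infinity by \eqref{eq:weak}. In i), $G$ therefore agrees on $\Z^d$ with the Green function of the lattice, which is comparable to the power $2-d$ of the Euclidean norm \cite[Chapter 4]{LL}. In ii) and iii), $G(k)=\sum_{i\ge k}i^{1-d}$, which is comparable to $k^{2-d}$.

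In i), for $q_*\le q\le\infty$, \eqref{eq:pipe} gives along a sequence $t=\ell^2/8\to\infty$
\[
\int_t^\infty\norm{u(\tau)}q\di\tau\ge\norm{W(t)}q\ge\gamma^{-1}\ell^{\frac1q-\frac{d-2}{d'}}\ge\gamma^{-1}t^{1-\beta_q}\,.
\]
As $\beta_q>1$ in this range, $\norm{u(t)}q$ can not be $o(t^{-\beta_q})$. This proves \eqref{eq:ex1}. In ii) the same argument gives
\[
\int_t^\infty\norm{u(\tau)}2\di\tau\ge\gamma^{-1}\ell^{\frac12-\frac{d-2}d}\ge\gamma^{-1}t^{1-\beta}\,,\qquad\beta=\frac54-\frac1d>1\,,
\]
and \eqref{eq:ex2} follows from \eqref{eq:semi}.

In iii), by \eqref{eq:stein} and Theorem~\ref{t:unb},
\[
\En(u(\tau))\le\gamma\tau^{-1}u(o,\tau)\le\gamma\tau^{-3}\ln\tau\,,\qquad\tau\ge2\,.
\]
Minkowski's inequality then yields $\En(W(t))\le\gamma t^{-1}\ln t$. Summing the increments of $W(t)$ along the half line, and using the Cauchy--Schwarz inequality, we get
\[
W(k,t)\le G(k)^{\frac12}\En(W(t))^{\frac12}\le\gamma k\Big(\frac{\ln t}t\Big)^{\frac12}G(k)\,.
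\]
Let $t=\ell_j^2/8$ and $\ell_j^{1/3}<k\le\ell_j^{1/2}$. For large $j$ the right hand side is at most $G(k)/8$. Recall that $W\le G$ solves \eqref{eq:pde} and is nonincreasing in time. For $x$ in the pipe at $k$, the strong Markov property gives
\[
W(x,65t)\le W(k,t)+G(k)\,\mathbb P_x(T>8\ell_j^2)\le\frac{G(k)}4\,.
\]
Comparing with \eqref{eq:pipe}, we see that $\int_t^{65t}u(x,\tau)\di\tau\ge G(k)/4$ on the outer half of the pipe, whose volume is at least $k^3/2$. Therefore
\[
(64t)^2u(o,2t)\ge\Big\lVert\int_t^{65t}u(\tau)\di\tau\Big\rVert_2^2
\ge\gamma^{-1}\sum_{\ell_j^{1/3}<k\le\ell_j^{1/2}}\frac1k\ge\gamma^{-1}\ln t\,,
\]
which proves \eqref{eq:ex3}.

\end{document}
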